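\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Sn}[1]{\mathfrak{S}_{#1}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\id}{\iota}
\newcommand{\rc}{\mathrm{rc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{One recursion for matrix counts and Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis and Morales proved that the invertible matrices over a finite field
that vanish on the diagram of a permutation $w$ are counted by a rescaled
Poincar\'e polynomial of $w$ exactly when $w$ avoids $4231$, $35142$, $42513$
and $351624$. We give a short, self-contained proof. Both sides satisfy one
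three-term recursion, and no other is needed if that recursion is used to
raise the length of a permutation as well as to lower it.
\end{abstract}

\maketitle

\section{Introduction}

Postnikov \cite{P} found that, for a Grassmannian permutation $w$, the size of
the Bruhat interval below $w$ also counts certain acyclic orientations, rook
placements and fillings. Lewis and Morales \cite{LM} investigated these
objects for arbitrary $w$. Their principal theorem is a $q$-analogue in which
rook placements become invertible matrices over $\F_q$ and the Bruhat interval
is counted by length. The purpose of this paper is to prove that theorem more
simply.

\subsection{Definitions}

We write $w=w_1\cdots w_n\in\Sn{n}$ as a word and compose permutations from
right to left. The {\bf inversion graph} $G_w$ has vertex set
$[n]=\{1,\dots,n\}$ and an edge $\{i,j\}$ whenever $i<j$ and $w_i>w_j$. Its
number of edges is the {\bf length} $\ell(w)$. The two {\bf diagrams} of $w$
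are
\[
O_w=\{(i,w_j): i<j,\ w_i<w_j\},\qquad E_w=\{(i,w_j): i<j,\ w_i>w_j\}.
\]
Let $RP(O_w)$ count the $n\times n$ permutation matrices, or {\bf rook
placements}, that vanish on $O_w$. For a prime power $q$, let
\[
M_w(q)=\frac{\#\{A\in \mathrm{GL}_n(\F_q): A\text{ vanishes on }O_w\}}{(q-1)^n}.
\]
The {\bf Poincar\'e polynomial} is $P_w(t)=\sum_{u\preceq w}t^{\ell(u)}$, a
sum over the interval $[\id,w]$ from the identity to $w$ in the {\bf Bruhat
order}. The {\bf reverse complement} of $w$ is given by
$w^{\rc}_i=n+1-w_{n+1-i}$.

We call $4231$, $35142$, $42513$, $351624$ the {\bf forbidden patterns}, and
we say that $w$ is {\bf Gasharov--Reiner}, after \cite{GR}, if no subsequence
of $w$ is order-isomorphic to one of them. The set of forbidden patterns is
closed under inverse and reverse complement.

We use the following textbook facts about the Bruhat order
\cite[Ch.~1--2]{BB}.
\begin{itemize}
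\item[(B1)] Put $w[h,k]=\#\{j\le h: w_j\ge k\}$. Then $u\preceq w$ if and only
if $u[h,k]\le w[h,k]$ for all $h,k$. Common entries of $u$ and $w$ cancel from
these inequalities. Hence, if $u$ and $w$ agree outside a set $J$ of
positions, then $u\preceq w$ if and only if the same relation holds between
their patterns on $J$.
\item[(B2)] Let $w=s_1\cdots s_\ell$ be a reduced word in the adjacent
transpositions. The product of any subword is $\preceq w$, and the
transpositions $\tau_k=s_\ell\cdots s_{k+1}s_ks_{k+1}\cdots s_\ell$ list the
edges of $G_w$, each once.
\item[(B3)] Inverse and reverse complement preserve the length and the Bruhat
order. Hence $P_w=P_{w^{-1}}=P_{w^{\rc}}$.
\end{itemize}

\subsection{Previous work}

Hultman, Linusson, Shareshian and Sj\"ostrand \cite{HLSS} showed that the
number $AO(G_w)$ of acyclic orientations of $G_w$ is at most $\#[\id,w]$, with
equality exactly for Gasharov--Reiner permutations. Hultman \cite{H} later
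shortened the proof. The following $q$-analogue was conjectured in \cite{KLM}.

\begin{mainthm}[Lewis--Morales \cite{LM}]
For $w\in\Sn{n}$, the identity
$M_w(q)=q^{\binom n2+\ell(w)}P_w(q^{-1})$ holds for all prime powers $q$ if
and only if $w$ is Gasharov--Reiner.
\end{mainthm}

The only earlier proof that we know is the one in \cite[\S3]{LM}. It follows
the induction of \cite{HLSS}, which removes descents of two kinds, called
\emph{light} and \emph{heavy reduction pairs}. At a light pair, $M_w$ and
$P_w$ obey matching recursions. At a heavy pair they do not. There $M_w$ is
reduced by Gaussian elimination, while $P_w$ is reduced by
inclusion--exclusion and Sj\"ostrand's description of $[\id,w]$ \cite{Sj}. The
two results are then reconciled by combining six instances of the various
recursions.

\subsection{New results}

We show that the heavy case can be dispensed with. The light recursion relates
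two permutations in $\Sn{n}$ and one in $\Sn{n-1}$. In an induction on $n$, it
therefore carries the theorem from \emph{either} of the first two to the
other. The new point, Proposition~\ref{prop:front}, is that such steps and the
symmetries in (B3) lead from any Gasharov--Reiner permutation to one that
begins with $1$, where the induction is immediate. This eliminates both heavy
recursions, their reconciliation, and Sj\"ostrand's theorem.

The proof is in Section~\ref{sec:q}. It includes short direct derivations of
the light recursions of \cite[\S3.2]{LM} and of a variant of the structural
result \cite[Prop.~5.6]{HLSS}. Section~\ref{sec:one} supplies the inequality
needed for the ``only if'' direction, by arguments from \cite{HLSS} and
\cite{LM}; it also covers the other main result of \cite{LM}. Apart from
(B1)--(B3), we assume only two classical theorems on the chromatic polynomial.

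\section{Rook placements and the inversion graph}
\label{sec:one}

Order the edges of $G_w$ as $\tau_1,\dots,\tau_\ell$, following (B2). A
{\bf broken circuit} is a cycle with its last edge removed, and an {\bf NBC
set} is a set of edges that contains no broken circuit. If $\chi$ is the
chromatic polynomial of $G_w$, then $(-1)^n\chi(-1)$ equals the number of NBC
sets (Whitney \cite{W}) and also equals $AO(G_w)$ (Stanley \cite{St}).

Fillings of $E_w$ with $0$s and $1$s encode orientations of $G_w$: the cell
$(i,w_j)$ holds a $1$ when $i\to j$. In this encoding, the two conditions that
define a {\bf pseudo-percentage-avoiding} filling in \cite[\S2.1]{LM} exclude
directed triangles, and directed $4$-cycles $i\to j\to i'\to j'\to i$ with
$i,i'<j,j'$. Fillings play no role after the next theorem.

\begin{theorem}[{\cite[Thm.~2.1]{LM}}]\label{thm:RP}
For every $w\in\Sn{n}$, the number $RP(O_w)$ equals $AO(G_w)$, and hence the
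number of NBC sets. It also equals the number of pseudo-percentage-avoiding
fillings of $E_w$.
\end{theorem}

\begin{proof}
For the first claim we follow Hultman's appendix to \cite{LM}, which adapts
\cite{GJW}. Let $r_k$ count the placements of $k$ non-attacking rooks on
$O_w$. Read a rook at $(i,w_j)$ as saying that $j$ is the next element after
$i$ in its block. This identifies the placements with the partitions of $w$
into $n-k$ increasing subsequences, that is, of $G_w$ into $n-k$ independent
sets. So $\chi(x)=\sum_k r_k\,x(x-1)\cdots(x-n+k+1)$, and
$(-1)^n\chi(-1)=\sum_k(-1)^kr_k\,(n-k)!$. By inclusion--exclusion, this is
$RP(O_w)$.

For the second claim, consider a shortest directed cycle in an orientation of
$G_w$. It has no chord. Suppose it is not a triangle. Let $i$ be its least
vertex, let $j<j'$ be the neighbors of $i$ on the cycle, and let $i'$ be the
other neighbor of $j$. The absence of chords gives $w_j<w_{j'}<w_i<w_{i'}$.
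Since $i'$ is adjacent to $j$, we have $i'<j<j'$. Then $i'$ is adjacent to
$j'$ as well, so the cycle is one of the excluded $4$-cycles.
\end{proof}

\begin{prop}[{\cite[Thms.~3.3 and 4.1]{HLSS}}]\label{prop:strict}
If $w$ contains a forbidden pattern, then $RP(O_w)<\#[\id,w]$.
\end{prop}

\begin{proof}
For an NBC set $S=\{\tau_{k_1},\dots,\tau_{k_m}\}$ with $k_1<\dots<k_m$, put
$\tau_S=\tau_{k_1}\cdots\tau_{k_m}$. Then $w\tau_S$ is the subword of
$s_1\cdots s_\ell$ that omits the letters $k_1,\dots,k_m$, so
$w\tau_S\preceq w$. By Theorem~\ref{thm:RP}, it suffices to show that
$S\mapsto w\tau_S$ is injective and misses an element of $[\id,w]$.

Since $S$ is a forest, each factor of $\tau_S$ merges two cycles, and the
cycles of $\tau_S$ are the components of $S$. If $S$ is nonempty, consider the
last edge of $G_w$ whose ends lie in one component of $S$. It belongs to $S$,
since otherwise the path in $S$ between its ends would be a broken circuit.
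Thus $\tau_S$ determines $\tau_{k_m}$. Cancelling this factor and repeating,
we recover $S$.

Now take an occurrence of a forbidden pattern $\pi$ in $w$, and form $u$ by
rearranging those entries into the pattern $\pi'$ below.
\[
\begin{array}{c|c|c|c}
\pi&\pi'&\text{a cycle of }\pi^{-1}\pi'&\text{entries of $\pi$ in those positions}\\
\hline
4231&1324&(2\;3)&2\mid 3\\
35142&12435&(1\;3\;4)&3\,1\mid 4\\
42513&13245&(2\;5\;3)&2\mid 5\,3\\
351624&124356&(1\;3\;6\;4)&3\,1\mid 6\,4
\end{array}
\]
In each row, $\pi'$ is a transposition $(k\ \,k+1)$ with $\pi([k])\ne[k]$, so
it occurs in every reduced word for $\pi$. Hence $\pi'\preceq\pi$ by (B2), and
$u\preceq w$ by (B1). No inversion crosses the bar in the last column, so some
cycle of $w^{-1}u$ induces a disconnected subgraph of $G_w$. Therefore
$w^{-1}u$ is not of the form $\tau_S$.
\end{proof}

\section{Matrix counts and Poincar\'e polynomials}
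\label{sec:q}

\begin{theorem}\label{thm:main}
For $w\in\Sn{n}$, the identity
\begin{equation}\label{eq:main}
M_w(q)=q^{\binom n2+\ell(w)}P_w(q^{-1})
\end{equation}
holds for all prime powers $q$ if and only if $w$ is Gasharov--Reiner.
\end{theorem}

For the ``only if'' direction we reduce modulo $q-1$, as in
\cite[Prop.~5.1]{LLMPSZ}. The group $(\F_q^\times)^{2n}$ acts on the
invertible matrices vanishing on $O_w$ by scaling rows and columns. View the
support of a matrix as a bipartite graph on its rows and columns. If this
graph has $c$ components, then the orbit has size $(q-1)^{2n-c}$. There is no
isolated vertex, so $c\le n$, and $c=n$ exactly when the support is a rook
placement. Thus $M_w(q)\equiv RP(O_w)\pmod{q-1}$, while the right side of
\eqref{eq:main} is congruent to $\#[\id,w]$. If $w$ contains a forbidden
pattern, Proposition~\ref{prop:strict} shows that \eqref{eq:main} fails for
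all large $q$.

We turn to the ``if'' direction, which does not use Section~\ref{sec:one}. Fix
$q$ and put $t=q^{-1}$. Let $A$ be uniformly random among \emph{all}
$n\times n$ matrices over $\F_q$ that vanish on $O_w$, and define
\[
F_w=\frac{\Pr[\det A\neq0]}{(1-t)^n}.
\]
The matrix $A$ has $n+\binom n2+\ell(w)$ free entries, so \eqref{eq:main} says
precisely that $F_w=P_w(t)$.

Relabelling row $i$ as $w_i$ and column $w_j$ as $j$ turns $O_w$ into
$O_{w^{-1}}$. Likewise
$O_{w^{\rc}}=\{(n+1-j,\,n+1-w_i): i<j,\ w_i<w_j\}$ is the transpose of $O_w$
with its rows and columns relabelled. Therefore
\begin{equation}\label{eq:sym}
F_w=F_{w^{-1}}=F_{w^{\rc}}.
\end{equation}

\subsection{The recursion for light pairs}

\begin{definition}
Two entries $a<b$ in adjacent positions of $w$, \emph{in either order}, form a
{\bf light pair} if
\begin{itemize}
\item every entry to the left of the pair is less than $b$, and
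\item no entry to the right of the pair has value between $a$ and $b$.
\end{itemize}
Exchanging the two entries is a {\bf light swap}.
\end{definition}

The pair is still light after the swap. When $b$ comes first, it is a light
reduction pair in the sense of \cite{HLSS}.

\begin{prop}\label{prop:light}
Let $w\in\Sn{n}$ have a light pair $w_i=b>a=w_{i+1}$. Let $w'$ be the result
of swapping it, and let $w''\in\Sn{n-1}$ be the pattern left by deleting $b$.
Then
\begin{align}
P_w(t)&=P_{w'}(t)+t^{b-i}P_{w''}(t),\label{eq:P}\\
F_w&=F_{w'}+t^{b-i}F_{w''}.\label{eq:F}
\end{align}
\end{prop}

\subsubsection{Proof of Equation \eqref{eq:P}}

The first $i$ entries of $w$ include $a+1,\dots,b$ and nothing larger. So for
$a<k\le b$ we have $w[i,k]=b-k+1$ and $w'[i,k]=b-k$. All the other numbers in
(B1) are the same for $w$ and $w'$.

Let $u\preceq w$. Since $w[i-1,b]=w[i,b+1]=0$, we have
$u_1,\dots,u_{i-1}<b$ and $u_i\le b$. If $u_i<b$, then $u[i,k]\le b-k$ for all
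$k\le b$, so $u\preceq w'$. If $u_i=b$, then $u[i,b]>w'[i,b]$, so
$u\not\preceq w'$. Thus
\[
[\id,w]=[\id,w']\sqcup\{u\preceq w: u_i=b\}.
\]
By (B1), deleting $b$ is a bijection from the last set to $[\id,w'']$. It
removes exactly $(b-1)-(i-1)$ inversions, because all the entries to the left
of $b$ are smaller than $b$. \qed

\subsubsection{Proof of Equation \eqref{eq:F}}

Row $h$ of $O_w$ records the entries that exceed $w_h$ and lie to its right.
So the definition of a light pair gives the following.
\begin{itemize}
\item Rows $i$ and $i+1$ of $O_w$ occupy exactly the columns $b+1,\dots,n$,
and $O_{w'}=O_w\cup\{(i,b)\}$.
\item Column $b$ of $O_w$ occupies exactly the rows $1,\dots,i-1$, and each of
these rows also contains the columns $b+1,\dots,n$.
\end{itemize}
Let $A$ be the random matrix for $w$, and write $\alpha=A_{i,b}$. Replacing
$\alpha$ by $0$ gives the random matrix $A'$ for $w'$. Deleting row $i$ and
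column $b$ gives the random matrix $B$ for $w''$. The rest of row $i$ is a
vector $\mathbf u$, uniform in the space $U$ of vectors supported on the first
$b-1$ coordinates. The rest of column $b$ is a vector $\mathbf v$, uniform
among those that vanish on the first $i-1$ coordinates. The variables
$\alpha,\mathbf u,\mathbf v,B$ are independent.

If $B$ is singular, then $\det A=\det A'$. Now fix an invertible $B$ and a
vector $\mathbf u$, so that
\[
\det A=\pm\det B\cdot(\alpha-\mathbf uB^{-1}\mathbf v).
\]
Then $A$ is invertible with probability $1-t$. The same is true of $A'$,
unless the linear form $\mathbf v\mapsto\mathbf uB^{-1}\mathbf v$ is zero, in
which case $A'$ is never invertible. This form is zero exactly when
$\mathbf uB^{-1}$ is supported on the first $i-1$ coordinates, that is, when
$\mathbf u$ is in the span of the first $i-1$ rows of $B$. These rows are
linearly independent and lie in $U$, so this happens for a fraction
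$q^{i-1}/q^{b-1}=t^{b-i}$ of the vectors $\mathbf u$. Hence
\[
\Pr[\det A\ne0]-\Pr[\det A'\ne0]=(1-t)\,t^{b-i}\Pr[\det B\ne0].
\]
Division by $(1-t)^n$ yields \eqref{eq:F}. \qed

\subsection{Moving the entry 1 to the front}

Call two permutations {\bf equivalent} if one can be reached from the other by
light swaps, inverses and reverse complements.

\begin{lemma}\label{lem:closed}
A permutation equivalent to a Gasharov--Reiner permutation is
Gasharov--Reiner.
\end{lemma}

\begin{proof}
An occurrence of a forbidden pattern that is created by a light swap must use
both swapped entries, and they then form a light pair of the pattern. But no
forbidden pattern has a light pair. The table lists the adjacent pairs that
meet the first condition, with an entry that violates the second for all of
them.
\[
\begin{array}{l|c|c|c|c}
\text{pattern}&4231&35142&42513&351624\\ \hline
\text{pairs}&42&35,\ 51&42,\ 25,\ 51&35,\ 51,\ 16,\ 62\\
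\text{entry}&3&4&3&4
\end{array}\qedhere
\]
\end{proof}

Suppose that $w_1\ne1$. Let $w_1<\dots<w_i$ be the maximal initial increasing
run of $w$, which does not contain $1$, and put $b=w_i$. Define $a$ as
follows:
\[
\begin{array}{llll}
\text{\bf type I:}& w_{i+1}\ne1,& a=w_{i+1},& w=\cdots b\,a\cdots1\cdots;\\
\text{\bf type II:}& w_{i+1}=1,& a=w_1,& w=a\cdots b\,1\cdots
\quad(\text{possibly }a=b).
\end{array}
\]
An {\bf obstruction} of $w$ is an entry $z$ to the right of position $i+1$
with $a<z<b$.

\begin{lemma}\label{lem:obstruction}
If $w$ is Gasharov--Reiner and $w_1\ne1$, then at least one of $w$ and
$w^{-1}$ has no obstruction.
\end{lemma}

\begin{proof}
Let $c$ be the length of the initial run of $w^{-1}$. Then $1,2,\dots,c$
appear in $w$ from left to right, so every entry to the left of $1$ exceeds
$c$. In particular $a>c$ and $w_1>c$.

If an obstruction $z$ of $w$ lay to the left of the entry $c$, then $w$ would
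contain
\[
b\,a\,z\,c\cong4231\ \text{ (type I)}\qquad\text{or}\qquad
a\,b\,1\,z\,c\cong35142\ \text{ (type II)}.
\]
Therefore
\begin{equation}\label{eq:right}
\text{every obstruction of $w$ lies to the right of the entry $c$.}
\end{equation}

Now suppose that $w$ has an obstruction $z$ and that $w^{-1}$ has one in
position $y$. Put $a'=c+1$ if $w_1\ne c+1$, and $a'=1$ otherwise. The
definition of an obstruction of $w^{-1}$ says that $a',y,c$ appear in $w$ in
this order. In both cases $a'<w_1$, so $a'$ is not in the initial run of $w$,
and hence $y$ is to the right of position $i+1$. Finally, \eqref{eq:right}
applied to $w^{-1}$ says that $y$ exceeds the position of the entry $i$ in
$w^{-1}$, that is, $y>b$. Thus $c<a<z<b<y$, and $w$ contains
\[
b\,a\,y\,c\,z\cong42513\ \text{ (type I)}\qquad\text{or}\qquad
a\,b\,1\,y\,c\,z\cong351624\ \text{ (type II)},
\]
a contradiction.
\end{proof}

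\begin{prop}\label{prop:front}
Every Gasharov--Reiner permutation is equivalent to a permutation that begins
with $1$.
\end{prop}

\begin{proof}
Choose $w$ of least length in the equivalence class, and suppose that
$w_1\ne1$. By the two lemmas, after passing to $w^{-1}$ if necessary, $w$ has
no obstruction. In type I the entries $b\,a$ would form a light pair, and
swapping them would lower the length. So $w$ has type II, and the absence of
obstructions means that
\[
w=a,\ a+1,\ \dots,\ b,\ 1,\ \dots.
\]
Move $a$ to the right past $k=a+1,\dots,b$ in turn. Each step is a light swap,
since the entries to the left of the pair $a,k$ are exactly $a+1,\dots,k-1$.
We arrive at $a+1,\dots,b,a,1,\dots$. No entry to the right of the pair $a,1$
is less than $1$, and no entry to its left has value between $1$ and $a$. So
this pair is light in the reverse complement, and $w$ is equivalent to
\[
a+1,\ \dots,\ b,\ 1,\ a,\ \dots.
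\]
This permutation has the same form as $w$, with one entry fewer before $1$.
Repeating these moves brings $1$ to the front.
\end{proof}

\subsection{End of proof of Theorem~\ref{thm:main}}

Put $D_w=F_w-P_w(t)$. We show by induction on $n$ that $D_w=0$ for every
Gasharov--Reiner $w\in\Sn{n}$. For $n=1$ we have $F_w=P_w(t)=1$.

Let $n>1$. If the permutation $w$ in Proposition~\ref{prop:light} is
Gasharov--Reiner, then so is its pattern $w''$, and therefore
$D_w-D_{w'}=t^{b-i}D_{w''}=0$. Together with (B3), \eqref{eq:sym} and
Lemma~\ref{lem:closed}, this shows that $D$ is constant on the equivalence
class of any Gasharov--Reiner permutation in $\Sn{n}$. By
Proposition~\ref{prop:front}, we may thus assume that $w_1=1$.

Let $v$ be the pattern of $w_2\cdots w_n$. The only free entry in the first
row of $A$ is $A_{1,1}$, and its complementary submatrix is the random matrix
for $v$. So $F_w=F_v$. By (B1), every $u\preceq w$ begins with $1$, and
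$P_w(t)=P_v(t)$. Hence $D_w=D_v=0$. \qed

\begin{example}
The permutation $3412$ requires the heavy recursions in \cite{LM}. The proof
above instead follows the path $3412\to4312\to4132\to1432$, whose first step
raises the length. For both $X=F$ and $X=P$ this gives
\[
X_{3412}=-t^3X_{312}+t^2X_{321}+tX_{321}+X_{1432}.
\]
Substituting $X_{312}=(1+t)^2$ and $X_{1432}=X_{321}=(1+t)(1+t+t^2)$, we find
$X_{3412}=1+3t+5t^2+4t^3+t^4$.
\end{example}

\section{Further remarks}

\subsection{The case $q=1$}
Reducing \eqref{eq:main} modulo $q-1$ for large $q$ gives
$AO(G_w)=RP(O_w)=\#[\id,w]$ for Gasharov--Reiner $w$. The harder direction of
the theorem of \cite{HLSS} is therefore a consequence of our argument.

\subsection{Other permutations}
Proposition~\ref{prop:light} holds for all permutations. Pattern avoidance is
needed only to guarantee enough light pairs, and the table in
Lemma~\ref{lem:closed} shows that each forbidden pattern has none. Outside the
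Gasharov--Reiner class, $M_w(q)$ is still a polynomial in $q$, but it can have
negative coefficients \cite{LM2}.

\end{document}
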